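# Computation Replication in Mobile Edge Computing: A Sharper Computation-Communication Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Executing a task at several edge nodes (ENs) lets them cooperate in returning its result. For a network with $M$ ENs, $N$ users and computation load $r$, Li, Tao and Chen determined the normalized uploading and downloading times to within a factor of 2. This paper gives a downlink scheme in which the users differentiate their received signals with respect to the channel coefficients. For binary offloading, it attains the optimal latency pair when $M\mid N$ and the integer $r$ satisfies $(r-1)N\ge M^2$. In every network, a load of $M^{o(1)}$ brings the downloading time within a factor $1+\varepsilon$ of that of full replication. For partial offloading, we determine the uploading time exactly and the downloading time to within a factor of $5/4$, for all $M$, $N$ and $r$. When $M=N=K$ and $r$ is an integer, the downloading time falls from $2-r/K$ to $1+1/r-1/K$, and its excess over 1 is optimal to within a factor of $e$.

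## I. Introduction

Mobile edge computing (MEC) moves demanding computations from user devices to nearby servers. The price is the time spent sending inputs and receiving results over a shared wireless channel. Replicating a task at several ENs lengthens the upload, but it gives those ENs common data with which to suppress downlink interference.

Li, Tao and Chen [1] measured this effect by the normalized uploading time (NULT) and the normalized downloading time (NDLT). They achieved the NDLTs
$$\min\{1+N/M,\;N/r\}\qquad\text{and}\qquad\max\{1+(N-r)/M,\;1\}\tag{1}$$
for binary offloading (indivisible tasks, $M\mid N$) and partial offloading (divisible tasks), respectively. Both are within a factor of 2 of the optimum.

The same downlinks occur elsewhere. The partial offloading downlink is an interference network with transmitter caches [2], [3]. To our knowledge, the best general achievable result is the second expression in (1), due to Girgis *et al.* [4], and the best converse is that of [5]. The case $r=N-1$ was solved in [2]–[4].

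The binary offloading downlink is a coordinated multi-point channel. For $M=N=K$, Annapureddy *et al.* [6] achieved $(K+r-1)/2$ sum degrees of freedom (DoF) for $K<10$ and conjectured this for all $K$. El Gamal *et al.* [7] showed that local assignments of radius $o(K)$ cannot asymptotically exceed $1/2$ DoF per user. For $M=N=K$ and $r=o(K)$, none of these schemes has an NDLT below $2-o(1)$.

Our idea is to design a precoder that is correct only when certain linear *checks* on the data vanish, each check being computable at one EN. Signals are polynomials in the channel coefficients. Each EN sends its check values in extra blocks, and each user adds a derivative of those blocks to its other observations. By the product rule, this corrects the precoder for arbitrary data. The users never decode the checks, and all ENs send theirs simultaneously.

Several ingredients have earlier sources. Polynomial signalling is due to Cadambe and Jafar [8], and local processing of the polynomial coefficients appears in [9]. The derivative can be viewed as an infinitesimal form of the channel pairing in [10]. Our partial offloading checks are the coded multicast packets of device-to-device caching and coded MapReduce [11], [12]. Here they are used although the receivers have no side information, unlike those in wireless MapReduce [13]. Our second binary scheme uses interpolation of parity on the middle layers of the cube, as Alman and Williams did for matrix rigidity [14].

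We first treat binary offloading. We obtain the exact latency pair when $M\mid N$ and $(r-1)N\ge M^2$, a range that includes $r=2$ when $N\ge M^2$. We also show that a subpolynomial load is enough to approach the NDLT of full replication. For $M=N$, the DoF per user then approaches 1.

We then treat partial offloading. At integer loads, we divide the excess of (1) over the full-replication NDLT by at least $r$. We also prove that the NULT of [1] is optimal, and reduce the NDLT gap from 2 to $5/4$. We do not determine the NDLT for all parameters. Section IV-D describes what remains.

Section II gives the model, Sections III and IV treat the two offloading modes, and Section V concludes.

**Notations:** We write $[a]=\{1,\dots,a\}$, $x^+=\max\{x,0\}$ and $K=\min\{M,N\}$.

## II. Problem Formulation

### A. MEC Network Model

We use the network of [1], with $M\ge2$ ENs and $N\ge2$ users, each having one antenna. In the downlink, user $j$ receives
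$$Y_j(t)=\sum_{i=1}^M g_{ji}(t)X_i(t)+Z_j(t),\qquad Z_j(t)\sim\mathcal{CN}(0,1).$$
The uplink is defined in the same way with the roles exchanged. Channel coefficients are i.i.d. over links and time, have a density and a finite second moment, and are known to all nodes. Each transmitter has average power at most $P$.

### B. Task Offloading Procedure

Each user has one task, with $L$ input bits and $\widetilde L$ output bits. For each nonempty $\Phi\subseteq[M]$, a fraction $\alpha_{j,\Phi}$ of task $j$ is executed at exactly the ENs in $\Phi$, where $\sum_\Phi\alpha_{j,\Phi}=1$. Binary offloading requires $\alpha_{j,\Phi}\in\{0,1\}$. The *computation load* is
$$r=\frac1N\sum_{j,\Phi}|\Phi|\,\alpha_{j,\Phi}.$$

In the uploading phase, each EN decodes the input parts assigned to it. In the downloading phase, it encodes the corresponding output parts, and each user decodes its whole output. Within each phase the parts are independent uniform messages, the block length is fixed in advance, and the error probability must vanish as the messages grow.

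### C. Performance Metric

For block lengths $T^u$ and $T^d$, the NULT and NDLT are
$$\tau^u=\lim_{P\to\infty}\lim_{L\to\infty}\frac{T^u\log P}{L},\qquad \tau^d=\lim_{P\to\infty}\lim_{\widetilde L\to\infty}\frac{T^d\log P}{\widetilde L}.$$
A pair is *achievable* if one assignment attains both values or approaches them arbitrarily closely. The respective infima at load $r$ are $\tau^{u*}(r)$ and $\tau^{d*}(r)$. Full replication with zero-forcing has NDLT $N/K$.

## III. Communication Latency Analysis for Binary Offloading

### A. Main Results

**Theorem 1** (Achievable result). *In each case below, there is a binary assignment with every task at exactly $r$ ENs that achieves $\tau^u=\min\{1+Nr/M,N\}$ together with the stated NDLT.*

*(a) If $M\mid N$ and $r\in[M]$, then*
$$\tau^d=\frac NM+\Big(1-\frac{(r-1)N}{M^2}\Big)^+.$$

*(b) If $M=\mu2^n$, $N=\nu2^n$ and $r=\mu\sum_{\ell=0}^{2\Delta+1}\binom n\ell$, where $n,\Delta,\mu,\nu$ are positive integers with $\nu\ge\mu$, then*
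$$\tau^d\le\frac NM\big(1+4e^{-\Delta^2/(2n)}\big).$$

**Theorem 2** (Converse, [1, Theorem 2]). *Every binary scheme of load $r$ has $\tau^u\ge\min\{1+Nr/M,N\}$ and $\tau^d\ge N/K$.*

**Corollary 1** (Optimality).

*(a) If $M\mid N$, $r\in[M]$ and $(r-1)N\ge M^2$, then*
$$\tau^{u*}(r)=\min\{1+Nr/M,N\},\qquad\tau^{d*}(r)=N/M,$$
*and one assignment attains both.*

*(b) For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Whenever $K\ge3$, an NDLT of at most $(1+\varepsilon)N/K$ is achievable with each task assigned to at most*
$$\exp\big(C_\varepsilon\sqrt{\ln K}\,\ln\ln K\big)=K^{o(1)}$$
*ENs.*

**Remark 1.** The binary NDLT in (1) reaches $N/M$ only at $r=M$. For $M=4$, $N=16$ and $r=2$ it equals 5, whereas the optimum is 4. When $M=N$, zero-forcing or the scheme of [6] can be better than Theorem 1(a). The improvement for large square networks comes from part (b).

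### B. Achievable Task Offloading Scheme for Theorem 1

#### 1) Task assignment and uploading

For (a), put $\kappa=N/M$ and index the users modulo $N$. EN $i$ receives the tasks in the window $i\kappa-\kappa r+1,\dots,i\kappa$.

For (b), place $\nu$ users and $\mu$ ENs at each vertex of the cube $V=\mathbb F_2^n$. Each task goes to all ENs within Hamming distance $2\Delta+1$ of its user.

In both cases every task is at $r$ ENs and every EN has $Nr/M$ tasks. By [15, Theorem 1], if each of $N$ transmitters has one message and each receiver wants $a$ of them, then DoF $1/\min\{a+1,N\}$ per message is achievable. The bounded channel gains assumed there can be arranged by skipping an arbitrarily small fraction of slots. This gives the stated NULT.

#### 2) Results downloading: the general tool

Regard the entries of $G=(g_{ji})$ as indeterminates, and let $F=\mathbb C(G)$ be the field of rational functions in them. Every square submatrix of $G$ is invertible over $F$.

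Represent the output of user $j$ by a vector $w_j\in F^Q$. Each entry stands for a fraction $1/Q$ of the task and is held by a specified set of ENs. An $F$-linear function of $w=(w_1,\dots,w_N)$ is *local* to an EN if it involves only entries held there.

**Definition 1.** A $(Q,J)$ *checked precoder* consists of signals $q_i(w)\in F^Q$ and checks $p_i(w)\in F^J$, both local to EN $i$, such that
$$p_1(w)=\dots=p_M(w)=0\quad\Longrightarrow\quad\sum_i g_{ji}q_i(w)=w_j\ \text{ for all }j.\tag{2}$$

**Lemma 1.** *A $(Q,J)$ checked precoder yields the achievable NDLT $1+J/Q$, with no restriction on the messages.*

The proof is in Appendix A. We can *stack* checked precoders by applying them to disjoint sets of symbols. Their values of $Q$ then add, as do their numbers of checks at each EN. We use stacking to spread the checks evenly over the ENs.

#### 3) Results downloading for part (a)

Let $z=\min\{M,\kappa(r-1)\}$, let $G'$ consist of the first $z$ columns of $G$, and let $\mathcal C\subseteq F^N$ be their span. Any $z$ coordinates of a vector in $\mathcal C$ can be chosen freely, and they determine the rest.

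Take $Q=1$. The check for user $j$ is $w_j$ minus the $j$th coordinate of the vector in $\mathcal C$ that agrees with $w_{j-z},\dots,w_{j-1}$. It is local to the EN $i$ with $(i-1)\kappa<j\le i\kappa$, because $z\le\kappa(r-1)$.

Fix a residue $u$ and use the checks for $j=u+z+1,\dots,u+N$. If they vanish, induction on $j$ shows that $w=G'y$ for some $y\in F^z$. Every EN holds at least $z$ coordinates, from which it can compute $y$. Taking $q_i=y_i$ for $i\le z$ and $q_i=0$ otherwise gives (2).

Stack the $N$ choices of $u$. Then $Q=N$ and every EN has $\kappa(N-z)$ checks. Lemma 1 gives $\tau^d=1+(N-z)/M$, which proves (a).

#### 4) Results downloading for part (b)

For $s\in V$, let $\Pi_s$ be the translation $(\Pi_su)(v)=u(v+s)$. A $V\times V$ matrix has *radius* $d$ if its entries vanish at pairs of Hamming distance greater than $d$. Put $\delta=2e^{-\Delta^2/(2n)}$.

**Lemma 2.** *For each $s\in V$ there are complex matrices $E_s$ of radius $\Delta$ and $R_s$ of radius $\Delta+1$, commuting with all translations, such that*
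$$\operatorname{rank}R_s\le\delta2^n,\qquad R_su=0\ \Longrightarrow\ E_su=\Pi_su.$$

The proof is in Appendix B. By extension of scalars, the implication also holds when $u$ takes values in an $F$-vector space.

Give each user $Q=2^n$ symbols, indexed by $t\in V$. Let $w(t)\in F^N$ collect the symbols with index $t$, and let $w_v(t)\in F^\nu$ be the part belonging to the users at vertex $v$. The precoder gathers $w(t)$ at vertex $t$, zero-forces there, and distributes the result.

*Gathering.* Define
$$u_s(v)=w_v(v+s),\qquad\hat w_v(t)=(E_{v+t}u_{v+t})(t).$$
The whole vector $\hat w(t)$ depends only on users within distance $\Delta$ of $t$. If $R_su_s=0$ for all $s$, then $\hat w_v(t)=u_{v+t}(v)=w_v(t)$.

*Zero-forcing.* Define $y(t)\in F^M$ by requiring $Gy(t)$ and $\hat w(t)$ to agree in their first $M$ coordinates. The other $N-M$ coordinates of $\hat w(t)-Gy(t)$ are checks placed at vertex $t$. Let $y_v(t)\in F^\mu$ be the part of $y(t)$ belonging to the ENs at $v$.

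*Distributing.* Define
$$u'_s(t)=y_{t+s}(t),\qquad q_v(t)=(E_{v+t}u'_{v+t})(v).$$
The entries of $q_v(t)$ are the signals of the ENs at $v$. They depend only on users within distance $2\Delta$ of $v$. If $R_su'_s=0$ for all $s$, then $q_v(t)=u'_{v+t}(t)=y_v(t)$.

Let $I_s\subseteq V$ index a row basis of $R_s$. For $v\in I_s$, place the $\nu+\mu$ entries of $(R_su_s)(v)$ and $(R_su'_s)(v)$ as checks at $v$. They involve only users within distance $2\Delta+1$, so they are local. When all checks vanish, $R_su_s=0$ and $R_su'_s=0$ for all $s$, and hence $Gq(t)=Gy(t)=\hat w(t)=w(t)$. This is (2).

The total number of checks is at most
$$2^n(N-M)+2^n\cdot\delta2^n(\nu+\mu)=Q\big(N-M+\delta(N+M)\big).$$
Every translate of $I_s$ also indexes a row basis. Stack over all translates, and over the $\mu$ choices of the EN that handles a vertex's checks. All ENs then have equally many checks, so Lemma 1 gives
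$$\tau^d\le1+\frac{N-M+\delta(N+M)}M\le\frac NM(1+2\delta).\qquad\blacksquare$$

### C. Proof of Converse for Theorem 2 and Corollary 1

All converse statements in this paper follow from one cut-set bound. Its argument is that of [6, Theorem 1] and [5]. Appendix C gives the proof in the present model.

**Lemma 3.** *In either phase, let $A$ be a set of $a$ receivers and $B$ a set of $a$ transmitters. Consider the parts that are wanted by some receiver in $A$ or held only by transmitters in $B$. Their fractions $\alpha_{j,\Phi}$ sum to at most $a\tau$, where $\tau$ is the normalized time of that phase.*

Some EN has $a'\ge Nr/M$ tasks. Apply Lemma 3 to this EN and one user, chosen among those it does not serve if $a'<N$. This gives $\tau^u\ge\min\{a'+1,N\}$. In the downlink, the choice $a=K$ counts every part, so $\tau^d\ge N/K$. This proves Theorem 2, and Corollary 1(a) follows from Theorem 1(a).

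For Corollary 1(b), choose $\eta\in(0,1)$ with $(1+\eta)^2/(1-\eta)\le1+\varepsilon$. If $K<2/\eta$, replicate all tasks on the same $K$ ENs and take $C_\varepsilon$ large enough. Otherwise choose $n$ with $2^n\le\eta K<2^{n+1}$, and set
$$\mu=\lfloor K/2^n\rfloor,\qquad\nu=\lceil N/2^n\rceil,\qquad\Delta=\big\lceil\sqrt{2n\ln(4/\eta)}\,\big\rceil.$$

Use only $\mu2^n\ge(1-\eta)K$ ENs. Add fictitious users, with channel coefficients drawn in advance, to reach $\nu2^n\le(1+\eta)N$ users. Theorem 1(b) gives $\tau^d\le(1+\varepsilon)N/K$ at a load of at most $(2/\eta)(n+1)^{2\Delta+1}$, which has the claimed order. $\blacksquare$

## IV. Communication Latency Analysis for Partial Offloading

### A. Main Results

Let $\varphi$ be the piecewise linear function with $\varphi(\ell)=1/\ell$ at the positive integers. For $a\in[K]$, let $f_a$ be the piecewise linear function with $f_a(\ell)=\binom a\ell/\binom M\ell$ for $\ell\in[M]$.

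**Theorem 3** (Achievable result). *For any real $r\in[1,M]$, put $\rho=\min\{K,\,1+(r-1)N/K\}$. The pair*
$$\tau^u_{\rm ach}(r)=1+\frac{(N-1)r}M,\qquad\tau^d_{\rm ach}(r)=\frac NK+\frac{K\varphi(\rho)-1}M\tag{3}$$
*is achievable.*

**Theorem 4** (Converse). *Every scheme of load $r$ satisfies*
$$\tau^u\ge1+\frac{(N-1)r}M,\qquad\tau^d\ge1+\max_{a\in[K]}\frac{N-a}a\,f_a(r).\tag{4}$$

The downlink bound is that of [5, Corollary 1]. The uplink bound improves on the bound $\max\{Nr/M,1\}$ of [1].

**Corollary 2** (Optimality).

*(a) The NULT in (3) is optimal for all $r$. The NDLT in (3) is optimal for $r\ge1+K(K-1)/N$.*

*(b) For all $M$, $N$ and real $r\in[1,M]$,*
$$\tau^d_{\rm ach}(r)\le\min\{5/4,\;1+\varphi(\rho)\}\cdot\tau^{d*}(r).$$

*(c) If $M=N=K$ and $r\in[K]$, then*
$$\frac1e\Big(\frac1r-\frac1K\Big)\le\tau^{d*}(r)-1\le\frac1r-\frac1K.$$

**Remark 2.** For integer $r\le K$, the partial offloading NDLT in (1) exceeds $N/K$ by $(K-r)/M$. Since $\rho\ge r$, the excess in (3) is at most $(K-r)/(rM)$. In a large square network, two replicas therefore give at least $2/3$ DoF per user. With unsplit messages, each at two transmitters at most, the limit is $1/2$ [7]. At $r=N-1>1$ with $M>N$, the optimal scheme of [3] remains better than (3).

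### B. Achievable Task Offloading Scheme for Theorem 3

#### 1) Task partition and uploading

First let $\rho\in[K]$ be an integer and $r=1+(\rho-1)K/N$. Divide a fraction $K/N$ of each task equally among all $\rho$-subsets of ENs. Divide the remainder equally among the single ENs. This assignment has load $r$.

If every task is divided equally among all $\ell$-subsets, then the NULT $1+(N-1)\ell/M$ is achievable ([1, Theorem 3], based on [3], [16]). This expression is affine in $\ell$, so uploading the two fractions in turn gives the NULT in (3).

#### 2) Results downloading

Choose $K$ *active* ENs and $K$ *core* users, and label each group by $[K]$. Let $G_0$ be the corresponding submatrix of $G$.

Each user has symbols $w_j(S,b)$, indexed by the $\rho$-sets $S\subseteq[K]$ and the elements $b\in S$. Thus $Q=K\binom{K-1}{\rho-1}$. The symbol $w_j(S,b)$ is held by all ENs in $S$ if $j$ is a core user, and by EN $b$ alone otherwise. The zero-forcing vector
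$$y(S,b)=G_0^{-1}\big(w_j(S,b)\big)_{j\in[K]}$$
is local to every EN in $S$.

Active EN $b$ uses the checks
$$w_j(S,b)-\sum_{a\in[K]}g_{ja}\,y_a(S,b)\qquad(S\ni b,\ j\text{ not core}),\tag{5}$$
$$\sum_{a\in B\setminus\{b\}}y_a(B\setminus\{a\},b)\qquad(b\in B\subseteq[K],\ |B|=\rho+1).\tag{6}$$
Every index set in them contains $b$, so they are local. The sums (6) are the multicast packets of [11], [12].

Inactive ENs have zero signals. Active EN $a$ uses
$$q_a(S,b)=\begin{cases}y_a(S,b),&a\in S,\\[2pt]-\displaystyle\sum_{a'\in S\setminus\{b\}}y_{a'}\big((S\cup\{a\})\setminus\{a'\},\,b\big),&a\notin S.\end{cases}$$
Every index set on the right contains $a$, so these signals are local.

Suppose all checks vanish. Then (6), with $B=S\cup\{a\}$, gives $q_a(S,b)=y_a(S,b)$ also for $a\notin S$. The conclusion of (2) follows for core users from the definition of $y$, and for the other users from (5).

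The total number of checks is
$$K(N-K)\binom{K-1}{\rho-1}+K\binom{K-1}\rho=Q\Big(N-K+\frac{K-\rho}\rho\Big).$$
Stack over all choices of active ENs and core users. This produces the partition of step 1 and distributes the checks equally among the $M$ ENs. Since $1+(N-K)/M=N/K$, Lemma 1 gives
$$\tau^d=\frac NK+\frac{K-\rho}{\rho M},$$
which is (3).

#### 3) Other computation loads

Splitting the tasks and time sharing between consecutive integers $\rho$ gives (3) for $1\le r\le1+K(K-1)/N$. At the upper endpoint the NDLT is $N/K$. Time sharing between that point and full replication covers all larger loads. $\blacksquare$

### C. Proof of Converse for Theorem 4 and Corollary 2

#### 1) Lower bound and optimality of NULT

Let $\gamma_{j,i}=\sum_{\Phi\ni i}\alpha_{j,\Phi}$, so that $\sum_{j,i}\gamma_{j,i}=Nr$. Lemma 3, applied to EN $i$ and user $j$, gives
$$\tau^u\ge1+\sum_{j'\ne j}\gamma_{j',i}.$$
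Averaging over $i$ and $j$ gives the first bound in (4), which matches (3).

#### 2) Lower bound of NDLT

For a uniformly random $a$-set $B\subseteq[M]$, we have $f_a(\ell)=\Pr([\ell]\subseteq B)$. Its second difference is $\Pr([\ell]\subseteq B,\ \ell+1\notin B,\ \ell+2\notin B)\ge0$, so $f_a$ is convex.

Average Lemma 3 over independent uniform $a$-sets $A$ and $B$. By Jensen's inequality,
$$a\tau^d\ge a+\frac{N-a}N\sum_{j,\Phi}\alpha_{j,\Phi}f_a(|\Phi|)\ge a+(N-a)f_a(r).$$
This proves Theorem 4.

Taking $a=K$ gives $\tau^{d*}\ge N/K$. This bound matches (3) when $\rho=K$, which completes Corollary 2(a). It also gives the factor $1+\varphi(\rho)$ in Corollary 2(b).

#### 3) The gap of $5/4$

Put $K'=\max\{M,N\}$, $\eta=K'/K\ge1$ and $x=(r-1)N/K$. The preceding paragraph covers $x\ge\min\{3,K-1\}$. For smaller $x$,
$$M\tau^d_{\rm ach}=K'-1+K\varphi(1+x).$$
We must show that $\Theta=(M/K)(5\tau^{d*}-4\tau^d_{\rm ach})$ is nonnegative.

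Let $\sigma=(r-1)/(M-1)$. Then $\sigma\le1$, and
$$\sigma=\frac x{K'}\cdot\frac M{M-1}\le\frac x{K'}\cdot\frac K{K-1}.$$
By convexity, $f_a$ lies above the line through its values at 1 and 2, so $f_a(r)\ge(a/M)\big(1-\sigma(M-a)\big)$. Substituting $a=K-m$ in (4) gives
$$M\tau^{d*}\ge K'+m-\sigma m(K'-K+m),\qquad m=0,\dots,K-1.\tag{7}$$

*Case $x\le2/3$.* Take $m=K-1$. Since $\varphi(1+x)=1-x/2$,
$$\Theta\ge\eta+1-3x+\frac{5x/\eta-1}K.$$
The right side is affine in $x$ and positive at $x=0$. At $x=2/3$ it equals $\eta-1+\big(10/(3\eta)-1\big)/K$. If $\eta\le10/3$, both terms are nonnegative. Otherwise the first exceeds 1 and the second exceeds $-1$.

*Case $2/3\le x\le3$.* For $0\le\beta\le1/2$, average (7) over the two integers nearest to $\beta(K-1)$, weighted to have that mean. Their variance is at most $1/4$, so
$$M\tau^{d*}\ge K'+\beta(K-1)-x\beta K\Big(1-\frac{1-\beta}\eta\Big)-\frac14.$$
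After dropping the positive term $(11/4-5\beta)/K$, this gives
$$\Theta\ge\eta+\frac c\eta+5\beta(1-x)-4\varphi(1+x),\qquad c=5x\beta(1-\beta).\tag{8}$$

For fixed $\eta$ and $\beta$, the right side of (8) is affine in $x$ on each interval in the table below, so it suffices to check the endpoints. We use $\eta+c/\eta\ge1+c$ when $c\le1$, and $\eta+c/\eta\ge2\sqrt c$ otherwise.

| Interval for $x$ | $\beta$ | Bound at left endpoint | Bound at right endpoint |
|---|---|---|---|
| $[2/3,1]$ | $1/2$ | $0$ | $\sqrt5-2$ |
| $[1,2]$ | $3/10$ | $2\sqrt{1.05}-2$ | $2\sqrt{2.1}-17/6$ |
| $[2,3]$ | $1/5$ | $2\sqrt{1.6}-7/3$ | $2\sqrt{2.4}-3$ |

All six values are nonnegative, which proves Corollary 2(b).

#### 4) Square networks

Let $M=N=K$. The case $r=K$ is immediate, so let $r<K$ be an integer. With $a=K-m$, the bound (4) reads
$$\tau^{d*}-1\ge\Big(\frac1r-\frac1K\Big)\pi_m,\qquad\pi_m=\frac{m\binom{K-1-m}{r-1}}{\binom{K-1}r}.$$
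Here $\pi_m$ is the probability that a random $m$-subset of $[K-1]$ meets $[r]$ in exactly one point. If $m$ is binomial with parameters $K-1$ and $1/r$, each point is included independently with probability $1/r$. Hence $\mathbb E\pi_m=(1-1/r)^{r-1}\ge1/e$. Some $m$ therefore has $\pi_m\ge1/e$, which proves Corollary 2(c). $\blacksquare$

### D. Numerical Example and the Remaining Gap

The table compares NDLTs for partial offloading.

| $M=N$ | $r$ | Achieved in [1], [4] | Theorem 3 | Lower bound (4) |
|---|---|---|---|---|
| 4 | 2 | 1.500 | 1.250 | 1.167 |
| 10 | 2 | 1.800 | 1.400 | 1.222 |
| 10 | 3 | 1.700 | 1.233 | 1.125 |
| 10 | 5 | 1.500 | 1.100 | 1.056 |
| 100 | 2 | 1.980 | 1.490 | 1.247 |

It is natural to ask whether (3) is always the exact NDLT. The following family, proved in Appendix D, shows that it is not.

**Proposition 1.** *If $n\ge2$, $M=2^n-1$, $N=2^n$ and $r=2^{n-1}$, then $\tau^{d*}(r)=N/M$.*

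For $(M,N,r)=(3,4,2)$ the optimum is thus $4/3$, while (3) gives $13/9$. We do not know whether (4) is always tight, or whether (3) is tight for $M=N$. The first row of the table is the smallest unresolved square case with integer load.

## V. Conclusion

Replication reduces the downloading time much faster than the earlier schemes suggested. For partial offloading, the NULT is now exact and the NDLT is known to within $5/4$. In square networks with integer load, the optimal excess NDLT is of order $1/r-1/K$. For binary offloading, the latency pair is exact when $M\mid N$ and $(r-1)N\ge M^2$, and a subpolynomial load always approaches the NDLT of full replication.

The exact NDLT for all parameters remains open. So does the question of [7] whether a *bounded* number of replicas of unsplit messages can asymptotically give more than $1/2$ DoF per user.

## Appendix

### A. Proof of Lemma 1

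*1) The algebraic scheme.* By (2), the $F$-linear map $w\mapsto w_j-\sum_ig_{ji}q_i(w)$ vanishes on the common kernel of the checks. It therefore factors through them: there are matrices $A_{ji}\in F^{Q\times J}$ such that, for every $w$,
$$w_j=\sum_ig_{ji}q_i+\sum_iA_{ji}p_i.\tag{9}$$
Define the $\mathbb C$-linear operator $D:F^J\to F^Q$ by
$$Df=\sum_{j,i}A_{ji}\frac{\partial f}{\partial g_{ji}}.$$
The product rule gives $D(g_{ji}f)=g_{ji}Df+A_{ji}f$.

EN $i$ sends the $J+Q$ entries of $p_i$ and $q_i-Dp_i$, all of which it can compute. User $j$ receives
$$u_j=\sum_ig_{ji}p_i,\qquad v_j=\sum_ig_{ji}(q_i-Dp_i).$$
By (9),
$$v_j+Du_j=\sum_ig_{ji}q_i+\sum_iA_{ji}p_i=w_j.\tag{10}$$

*2) Sending polynomials.* Let $\mathcal R_d$ be the space of polynomials in $G$ of total degree at most $d$. Its dimension is $b_d=\binom{d+MN}{MN}$.

To send polynomials $x_i\in\mathcal R_d$, use a block of $b_{d+1}$ slots, with EN $i$ transmitting $x_i(G(t))$ in slot $t$. User $j$ observes noisy values of $\sum_ig_{ji}x_i\in\mathcal R_{d+1}$ at $b_{d+1}$ random points.

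Distinct monomials are linearly independent functions, so the determinant of the evaluation matrix is a nonzero polynomial in these points. It is therefore nonzero almost surely. Inverting the matrix gives the coefficients of $\sum_ig_{ji}x_i$ plus Gaussian noise. Since the user recovers a formal polynomial, different blocks need not have related channel realizations.

*3) Clearing denominators.* Let the nonzero polynomial $\theta$ be a common denominator for the coefficients of all $p_i$ and $q_i$ and the entries of all $A_{ji}$. Put $w_j=\theta^3\omega_j$ with $\omega_j\in\mathcal R_d^Q$. The $Qb_d$ coefficients of $\omega_j$ are the data symbols of user $j$.

The entries of $p_i$ and $q_i$ are then polynomials divisible by $\theta^2$. The first derivatives of $p_i$ are divisible by $\theta$, so $Dp_i$ is also polynomial. All transmitted polynomials lie in $\mathcal R_{d+c}$ for some $c$ independent of $d$. They can be sent in a frame of $(J+Q)b_{d+c+1}$ slots.

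By (10), $\omega_j=\theta^{-3}(v_j+Du_j)$ is a $\mathbb C$-linear function on the space of possible noiseless observations of user $j$. Extend it linearly to all observations. The user then obtains each of its data symbols with additive Gaussian noise and no interference.

*4) Rates.* Fix $d$. Use a frame only if all its encoding and decoding matrices have norm at most $\Gamma$. The probability $\pi_\Gamma$ of this event tends to 1 as $\Gamma\to\infty$.

In these frames each data symbol can have power proportional to $P$, and its noise variance is at most $\Gamma^2$. Coding each symbol position separately across frames gives it rate $\log P-O(1)$ per used frame. The resulting NDLT is
$$\frac{(J+Q)\,b_{d+c+1}}{\pi_\Gamma\,Q\,b_d}.$$
Letting $\Gamma\to\infty$ and then $d\to\infty$ gives $1+J/Q$. $\blacksquare$

### B. Proof of Lemma 2

Let $e_\ell$ be the unit vectors of $V$, let $|s|$ be the Hamming weight of $s$, and put $H_s=\sum_{\ell:s_\ell=1}\Pi_{e_\ell}$. A polynomial of degree $d$ in $H_s$ has radius $d$ and commutes with translations.

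The characters $v\mapsto(-1)^{\xi\cdot v}$ form a common eigenbasis of $H_s$ and $\Pi_s$. The respective eigenvalues are
$$\lambda=\sum_{\ell:s_\ell=1}(-1)^{\xi_\ell}\qquad\text{and}\qquad(-1)^{(|s|-\lambda)/2}.$$

Let $\Lambda$ be the set of integers in $[-\Delta,\Delta]$ with the parity of $|s|$, so that $|\Lambda|\le\Delta+1$. Choose a polynomial $f$ of degree at most $\Delta$ with $f(\lambda)=(-1)^{(|s|-\lambda)/2}$ on $\Lambda$. Set
$$E_s=f(H_s),\qquad R_s=\prod_{\lambda\in\Lambda}(H_s-\lambda I).$$

The kernel of $R_s$ is spanned by the characters with $|\lambda|\le\Delta$, and on these $E_s=\Pi_s$. For uniform $\xi$, the eigenvalue $\lambda$ is a sum of at most $n$ independent signs. Hoeffding's inequality gives $\Pr(|\lambda|>\Delta)\le2e^{-\Delta^2/(2n)}$, which is the rank bound. $\blacksquare$

### C. Proof of Lemma 3

Write $L$, $T$ and $G$ for the task size, block length and channel matrix of the phase considered. All information quantities are conditioned on the channel.

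Let $\mathcal U$ be the parts wanted in $A$. Let $\mathcal V$ be the other parts held only in $B$, and let $\mathcal W$ be the rest. The outputs $Y_A$ suffice to decode $\mathcal U$, and all outputs together suffice to decode $\mathcal V$. Fano's inequality gives
$$H(\mathcal U,\mathcal V)\le I(\mathcal U,\mathcal V;Y_A\mid\mathcal W)+I(\mathcal V;Y_{A^c}\mid Y_A,\mathcal U,\mathcal W)+o(L).$$
The first term is at most $aT\log P+O(T)$.

The second term equals $h(Y_{A^c}\mid Y_A,\mathcal U,\mathcal W)-h(Z_{A^c})$. Given $\mathcal U$ and $\mathcal W$, all inputs outside $B$ are known. For $k\notin A$, put $c_k(t)=G_{k,B}(t)G_{A,B}(t)^{-1}$. Then $Y_k(t)$ differs from a function of the conditioning variables by $Z_k(t)-c_k(t)Z_A(t)$. A slot with $\|c_k(t)\|\le\Gamma$ therefore contributes at most $\log(1+\Gamma^2)$ for receiver $k$.

The remaining slots have probability $\epsilon_\Gamma$, which tends to 0 as $\Gamma\to\infty$. By the power constraint and Jensen's inequality, they contribute at most $\epsilon_\Gamma T\log P+O_\Gamma(T)$ per receiver. Divide by $L$, and let $L$, $P$ and $\Gamma$ tend to infinity in that order. $\blacksquare$

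### D. Proof of Proposition 1

Label the ENs by the nonzero elements of $V=\mathbb F_2^n$. Let $U$ be an $N\times N$ matrix of indeterminates with columns $U_v$, $v\in V$. We use one polynomial block for each $t\in V$, as in Appendix A. In block $t$, the channel vector of EN $a$ is substituted for $U_{a+t}$. The unused column $U_t$ is given independent continuous random values, drawn in advance and known to all nodes.

For each nonzero $\xi\in V$, let $w(\xi)$ contain one symbol per user. It is held by the $2^{n-1}$ ENs $a$ with $\xi\cdot a=1$. Put $y(\xi)=U^{-1}w(\xi)$. In block $t$, EN $a$ sends
$$\sum_{\xi:\ \xi\cdot a=1}(-1)^{\xi\cdot t}\,y_{a+t}(\xi).$$
The indicator of $\xi\cdot a=1$ is $(1-(-1)^{\xi\cdot a})/2$, so the received vector is
$$\frac12\sum_{\xi\ne0}(-1)^{\xi\cdot t}w(\xi)-\frac12\sum_{\xi\ne0}\sum_{v\in V}(-1)^{\xi\cdot v}\,U_v\,y_v(\xi).$$

The second term does not depend on $t$. Each user therefore recovers its $M$ symbols by a Hadamard transform over the $N$ blocks. Taking the symbols to be polynomial multiples of $\det U$ clears all denominators. Steps 2 and 4 of Appendix A then give the NDLT $N/M$, which meets the lower bound $N/K$. $\blacksquare$
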